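\documentclass[12pt, leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{introthm}{Theorem}
\newtheorem{intropro}[introthm]{Proposition}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}}
\nc{\Z}{\mathbb{Z}}
\nc{\indx}{\mathbb{I}}
\nc{\g}{\mathfrak{g}}
\nc{\Uq}{\mathbf{U}}
\nc{\Uu}{\widetilde{\mathbf{U}}}
\nc{\Uc}{\widehat{\mathbf{U}}}
\nc{\Ui}{\widetilde{\mathbf{U}}^\imath}
\nc{\Ka}{\widetilde{K}}
\nc{\Kb}{\widetilde{K}'}
\nc{\KK}{\mathbb{K}}
\nc{\CCC}{\mathfrak{C}}
\nc{\Tbr}{\mathbf{T}}
\nc{\Tsc}{\mathscr{T}}
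\nc{\cN}{\mathcal{N}}
\nc{\cP}{\mathcal{P}}
\nc{\bfc}{\mathbf{c}}
\nc{\mi}{^{-1}}
\nc{\bphi}{\boldsymbol{\phi}}
\nc{\thvar}[1]{\grave{\boldsymbol{\Theta}}_{#1}(z)}
\nc{\fext}[2]{{#1}[\negthinspace[#2]\negthinspace]}

\title[A short proof of the factorization formula]{A short proof of the factorization formula for quasi-split affine quantum symmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Uq^\imath$ be the quasi-split coideal subalgebra of type $\mathsf{AIII}$ in the quantum loop algebra $\Uq$ of $\mathfrak{sl}_{N+1}$. Li and Prze\'{z}dziecki proved that, up to terms of positive degree, each Drinfeld--Cartan series of $\Uq^\imath$ is a product of two Drinfeld--Cartan series of $\Uq$. We give a short proof, uniform in $N$, with no reduction to rank one and no explicit reduced expressions. The construction of the relative braid group action from quasi $K$-matrices gives the lowest terms of the real root vectors, and an elementary centralizer argument shows that these determine the lowest terms of the imaginary ones.
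\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Loop presentations and their compatibility}

In Drinfeld's loop presentation, the quantum loop algebra $\Uq = U_q(L\g)$ comes with commuting series $\bphi^\pm_i(z)$, whose spectra are recorded by $q$-characters \cite{FR}. Quantum symmetric pair coideal subalgebras $\Uq^\imath \subset \Uq$ have loop presentations as well. These were found by Lu and Wang \cite{LW} in the simply laced split case, following Baseilhac and Kolb \cite{BK}, and by Lu, Pan, Wang and Zhang \cite{LWZ1, LWZ2, LPWZ} in the quasi-split case. They involve real root vectors $A_{i,r}$ and commuting series $\thvar{i}$.

The two families of loop generators are produced by different braid group actions, so it is not evident how to express one through the other. Prze\'{z}dziecki \cite{Prz} discovered that, in split type $\mathsf{A}$, the series $\thvar{i}$ factorizes once terms of positive degree are discarded. Li and Prze\'{z}dziecki extended this to the other split classical types \cite{LP25}. Counterparts for twisted Yangians were obtained in \cite{KLu, HL}.

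\subsection{The factorization formula in type $\mathsf{AIII}$}

The corresponding formula in quasi-split type $\mathsf{AIII}_N^{(\tau)}$ is the main result of \cite{LP26}, where a coproduct formula and a theory of boundary $q$-characters are derived from it. The proof given there computes the series $\sum_{r \geq 0} A_{i,r}z^r$ beyond its lowest term, and substitutes the outcome into a quadratic expression for $\thvar{i}$. This takes separate rank one theorems for the $q$-Onsager algebra and for $\widehat{\mathfrak{sl}}_3$, explicit reduced expressions for the fundamental weights, an analysis of iterated $q$-brackets, and remainder estimates for each of the three values of $a_{i,\tau(i)}$.

\subsection{Main results}

Our purpose is to prove the same theorem without these computations. Let $N \geq 1$ be odd or even, and let the parameters of $\Uq^\imath$ be arbitrary. We grade $\Uq$ by the root lattice of $\g = \mathfrak{sl}_{N+1}$ and write $\Uq_+$ for the part of positive degree. The remaining notation is explained in \S\ref{sec: QSP}.

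\begin{introthm}[Theorem \ref{thm: main}] \label{thm: A}
For every $i \in \indx_0$,
\[
\thvar{i} \equiv K_i K_{\tau(i)}\mi \bphi^-_i(z\mi)\bphi^+_{\tau(i)}(C z) \mod \fext{\Uq_+}{z}.
\]
\end{introthm}

The proof has two ingredients. The first describes the lowest term, and only the lowest term, of a real root vector.

\begin{intropro}[Proposition \ref{pro: real}] \label{pro: B}
For every $i \in \indx_0$ and $r \in \Z$, the image of $A_{i,r}$ in $\Uq$ is the sum of $x^-_{i,-r}$ and terms of degree greater than $-\alpha_i$.
\end{intropro}

Indeed, relative braid group operators differ from Lusztig's by conjugation with quasi $K$-matrices. For a dominant translation, the conjugating element is $1$ plus terms of positive degree, so it leaves lowest terms alone. The second ingredient concerns $\Uq$ only.

\begin{intropro}[Proposition \ref{pro: centralizer}] \label{pro: C}
If a homogeneous element of $\Uq$ commutes with all the $x^-_{j,r}$ and its degree is not positive, then it is a scalar.
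\end{intropro}

To combine them, we use the \emph{linear} relation between the $A_{j,r}$ and the logarithmic modes $H_{i,m}$. By Proposition \ref{pro: B}, commuting $A_{j,r}$ with $H_{i,m}$ has the same effect, in lowest degree, as commuting it with $C^m h_{\tau(i),m} - h_{i,-m}$. By Proposition \ref{pro: C}, these two elements then differ by a constant modulo $\Uq_+$, and the counit supplies the constant.

No result of \cite{Prz, LP25, LP26} is used. Besides standard facts about $\Uq$ and Weyl groups, we quote only the construction of the relative braid group action (Theorem \ref{thm: WZ}) and some identities from the loop presentation of $\Uq^\imath$ (\S\ref{subsec: LW}).

\subsection{Related work}

The quasi $K$-matrix is due to Bao and Wang \cite{BW}, and its use in defining relative braid group operators is due to Wang and Zhang \cite{WZ, Zh}. The product in the proof of Lemma \ref{lem: conj} is an affine instance of the partial quasi $K$-matrices of Dobson and Kolb \cite{DK}, also studied in \cite{WZ}. The closest precedent for that step is the work of Lu, Yang and Zhang \cite{LYZ}, who identified the leading terms of root vectors in finite type. What we add is the observation that, for translations, the product is triangular with respect to the grading by the finite root lattice. A related conjugation, by a triangular factor of the spectral $K$-matrix, is predicted in the introduction to \cite{ALPV}; we do not rely on it.

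\subsection{Organization}

Section \ref{sec: QSP} fixes conventions and states the results we quote. Proposition \ref{pro: B} is proved in \S\ref{sec: braid}, Proposition \ref{pro: C} in \S\ref{sec: centralizer}, and Theorem \ref{thm: A} in \S\ref{sec: factor}.

\section{Quasi-split quantum symmetric pairs}
\label{sec: QSP}

The ground field is $\C$, and $q \in \C^\times$ is not a root of unity. Put $\rho = q - q\mi$, $[k] = (q^k - q^{-k})/\rho$ and $[x,y]_t = xy - tyx$. As in \cite{LP26}, results stated in the literature for an indeterminate $q$ are used at this value of $q$.

\subsection{Quantum affine algebras}

Let $\g = \mathfrak{sl}_{N+1}$, $\indx_0 = \{1, \dots, N\}$ and $\indx = \indx_0 \cup \{0\}$, and let $(a_{ij})_{i,j \in \indx}$ be the affine Cartan matrix. The affine root lattice is $\Z\indx = Q \oplus \Z\delta$, where $Q = \bigoplus_{i \in \indx_0}\Z\alpha_i$ and $\delta = \sum_{i \in \indx}\alpha_i$. It carries the form $(\alpha_i, \alpha_j) = a_{ij}$. Set $Q_+ = \sum_{i \in \indx_0} \Z_{\geq 0}\alpha_i$, and order $Q$ by declaring $\mu \geq \nu$ if $\mu - \nu \in Q_+$.

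The Drinfeld double $\Uu$ is generated by $E_i, F_i$ and commuting invertible elements $\Ka_i, \Kb_i$ $(i \in \indx)$. It is $\Z\indx$-graded by \emph{weight}, with $E_i$ and $F_i$ of weights $\alpha_i$ and $-\alpha_i$, and $\Ka_i, \Kb_i$ of weight zero. The relations are the quantum Serre relations and
\[
[E_i, F_j] = \delta_{ij}\rho\mi(\Ka_i - \Kb_i), \qquad \Ka_i y = q^{(\alpha_i,\beta)} y\Ka_i, \qquad \Kb_i y = q^{-(\alpha_i,\beta)} y \Kb_i,
\]
for $y$ of weight $\beta$. The quantum loop algebra $\Uq$ is the quotient of $\Uu$ by $\Ka_i\Kb_i = 1$ and $\prod_{i \in \indx}\Ka_i = 1$. Let $\pi \colon \Uu \to \Uq$ be the quotient map and $K_i = \pi(\Ka_i)$. The counit $\varepsilon \colon \Uq \to \C$ sends $K_i$ to $1$ and kills all elements of non-zero weight.

An element of weight $\mu + k\delta$, with $\mu \in Q$, is said to have \emph{degree} $\mu$. We write $\Uq_\mu$ for the part of degree $\mu$, and set
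\[
\Uq_{>\mu} = \bigoplus_{\nu > \mu}\Uq_\nu, \qquad \Uq_+ = \Uq_{>0}.
\]
The same notation applies to $\Uu$.

For $\bfc = (c_i) \in (\C^\times)^{\indx}$, with chosen square roots, let $\Psi_\bfc$ be the automorphism of $\Uu$ which fixes $F_i$ and multiplies each of $E_i, \Ka_i, \Kb_i$ by $c_i^{1/2}$.

\subsection{Lusztig's braid group action}

The extended affine Weyl group $\widetilde{W}$ is generated by the simple reflections $s_i$ $(i \in \indx)$ and the rotations $\lambda$ of the affine Dynkin diagram. It contains the weight lattice of $\g$, which acts by
\begin{equation} \label{eq: translation}
\omega(\mu + k\delta) = \mu + (k - (\omega,\mu))\delta \qquad (\mu \in Q).
\end{equation}
Its braid group acts on $\Uu$ (see \cite[Ch.~37]{Lus93} and \cite[\S2.1]{LWZ2}). The operator $T_\lambda$ permutes the generators according to $\lambda$, and
\begin{align*}
T_i(\Ka_j) &= \Ka_j\Ka_i^{-a_{ij}}, & T_i(\Kb_j) &= \Kb_j(\Kb_i)^{-a_{ij}}, \\
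T_i(E_i) &= -F_i(\Kb_i)\mi, & T_i(F_i) &= -\Ka_i\mi E_i, \\
T_i(E_j) &= \sum_{r+s=-a_{ij}} (-q)^{-r}E_i^{(s)}E_jE_i^{(r)}, & T_i(F_j) &= \sum_{r+s=-a_{ij}} (-q)^{r}F_i^{(r)}F_jF_i^{(s)},
\end{align*}
where $j \neq i$ in the last line and superscripts denote divided powers. The resulting operators $T_w$ $(w \in \widetilde{W})$ descend along $\pi$ and send weight $\beta$ to weight $w\beta$. By \eqref{eq: translation}, those attached to translations preserve degrees. For the fundamental weights $\omega_i$, the operators $T_{\omega_i}$ commute, $T_{\omega_i + \omega_j} = T_{\omega_i}T_{\omega_j}$, and $T_{\omega_j}(F_i) = F_i$ in $\Uq$ for distinct $i,j \in \indx_0$ \cite{Be}.

\subsection{Drinfeld's new presentation}

Fix signs $o(i)$ $(i \in \indx_0)$ with $o(i+1) = -o(i)$. By \cite{Be}, $\Uq$ is generated by the elements
\[
x^+_{i,k} = o(i)^kT_{\omega_i}^{-k}(E_i), \qquad x^-_{i,k} = o(i)^kT_{\omega_i}^{k}(F_i) \qquad (i \in \indx_0,\ k \in \Z),
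\]
of weights $\pm\alpha_i + k\delta$, together with the $K_i^{\pm1}$ and commuting elements $h_{i,k}$ $(k \neq 0)$ of weight $k\delta$. Among the relations are
\begin{equation} \label{eq: Dr}
[h_{i,k}, x^\pm_{j,l}] = \pm\tfrac{[ka_{ij}]}{k}x^\pm_{j,k+l}, \qquad [x^+_{i,k}, x^-_{j,l}] = \delta_{ij}\rho\mi(\phi^+_{i,k+l} - \phi^-_{i,k+l}),
\end{equation}
where
\begin{equation} \label{eq: phi}
\bphi^\pm_i(z) = \sum_{k \in \Z}\phi^\pm_{i,k}z^k = K_i^{\pm1}\exp\Big(\pm\rho\sum_{k \geq 1}h_{i,\pm k}z^{\pm k}\Big).
\end{equation}
Our $x^-_{i,k}$, $h_{i,k}$ and $\bphi_i^\pm(z)$ are those of \cite{LP26}; the $x^+_{i,k}$ differ from theirs by scalars.

Let $\cN^\pm$ and $\cP$ be the subalgebras generated by the $x^\pm_{i,k}$ and by the $h_{i,k}$, respectively. The \emph{triangular decomposition} \cite[\S3]{He} states that $\cP$ is the polynomial ring in the $h_{i,k}$, and that multiplication is a linear isomorphism
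\begin{equation} \label{eq: triangular}
\cN^- \otimes \Big(\bigoplus_{\nu \in Q}\C K_\nu\Big) \otimes \cP \otimes \cN^+ \longrightarrow \Uq,
\end{equation}
where $K_\nu = \prod_i K_i^{\nu_i}$ for $\nu = \sum_i \nu_i\alpha_i$.

\subsection{Coideal subalgebras of type $\mathsf{AIII}$}

Let $\tau(0) = 0$ and $\tau(i) = N+1-i$ for $i \in \indx_0$, so that $a_{i,\tau(i)} \in \{2, 0, -1\}$. The universal $\imath$quantum group $\Ui$ is the subalgebra of $\Uu$ generated by $B_i$ and $\KK_i^{\pm1}$ $(i \in \indx)$, where
\[
B_i = F_i + E_{\tau(i)}\Kb_i, \qquad \KK_i = \begin{cases} \Ka_i\Kb_{\tau(i)} & \text{if } \tau(i) \neq i, \\ -q^2\Ka_i\Kb_i & \text{if } \tau(i) = i. \end{cases}
\]
For $N = 1$, this is the universal $q$-Onsager algebra. The element $\CCC = (-q)^{N-1}\prod_{i \in \indx}\KK_i$ is central.

Fix parameters $\bfc$ with $c_i = c_{\tau(i)}$, choose $c_i^{1/2} = c_{\tau(i)}^{1/2}$, and put $\pi_\bfc = \pi \circ \Psi_\bfc$. Then
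\[
\pi_\bfc(B_i) = F_i + c_iE_{\tau(i)}K_i\mi, \qquad \pi_\bfc(\Ka_i\Kb_{\tau(i)}) = c_iK_iK_{\tau(i)}\mi,
\]
so $\Uq^\imath = \pi_\bfc(\Ui)$ is the coideal subalgebra of $\Uq$ with parameters $\bfc$. The element $C = \pi_\bfc(\CCC)$ is a non-zero scalar.

\subsection{The relative braid group action}

For $j \in \indx$, let $r_j$ be the longest element of $\langle s_j, s_{\tau(j)}\rangle$. The centralizer $\widetilde{W}_\tau$ of $\tau$ in $\widetilde{W}$ is an extended Coxeter group, generated by the $r_j$ and the rotations $\lambda$ commuting with $\tau$. A reduced expression in $\widetilde{W}_\tau$ remains reduced in $\widetilde{W}$ when each $r_j$ is replaced by any of its reduced words \cite[Appendix]{Lus03}.

The braid group of $\widetilde{W}_\tau$ acts on $\Ui$. For a reduced expression $w = \lambda r_{j_1}\cdots r_{j_\ell}$, one has $\Tbr_w = \Tbr_\lambda\Tbr_{j_1}\cdots\Tbr_{j_\ell}$, where $\Tbr_\lambda$ is the restriction of $T_\lambda$. The values of $\Tbr_j$ on generators are listed in \cite[Theorem 2.2]{LPWZ}. Instead of that list, we use the identity by which these automorphisms were constructed. Put $\varsigma_j = -q^{-1-a_{j,\tau(j)}/2}$, with square roots depending only on $a_{j,\tau(j)}$, and
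\[
\Tsc_w = \Psi_{\boldsymbol\varsigma}\mi \circ T_w \circ \Psi_{\boldsymbol\varsigma} \qquad (w \in \widetilde{W}).
\]
Note that $\Tsc_\lambda = T_\lambda$ whenever $\lambda$ commutes with $\tau$.

\begin{thm}[{\cite[Theorem 3.1]{Zh}, extending \cite{WZ}}] \label{thm: WZ}
Let $j \in \indx$, and let $\Upsilon_j = 1 + \sum_{\gamma \neq 0}\Upsilon_j^\gamma$ be the rank one quasi $K$-matrix, a formal sum in which $\Upsilon_j^\gamma$ is a polynomial of weight $\gamma$ in $E_j$ and $E_{\tau(j)}$. Then, weight by weight,
\begin{equation} \label{eq: WZ}
\Tbr_j\mi(x)\,\Upsilon_j = \Upsilon_j\,\Tsc_{r_j}\mi(x) \qquad (x \in \Ui).
\end{equation}
\end{thm}

In \cite{WZ, Zh}, the operators $\Tbr_j$ and $\Tbr_j\mi$ are denoted by $\widetilde{\Tbr}''_{j,+1}$ and $\widetilde{\Tbr}'_{j,-1}$. Closed formulae for $\Upsilon_j$ are given in \cite{DK}; they show that it is defined for every $q$ which is not a root of unity. We will need only the shape of $\Upsilon_j$ stated above.

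\subsection{The Lu--Wang presentation}
\label{subsec: LW}

For $i \in \indx_0$, let $\varpi_i = \omega_i$ if $\tau(i) = i$, and $\varpi_i = \omega_i + \omega_{\tau(i)}$ otherwise. The real root vectors of $\Ui$ are
\[
A_{i,r} = o(i)^r\,\Tbr_{\varpi_i}^{-r}(B_i) \qquad (r \in \Z).
\]
The imaginary root vectors are commuting elements $H_{i,m}$ and $\Theta_{i,m}$ $(m \geq 1)$, related by
\[
\boldsymbol\Theta_i(z) = \sum_{m \in \Z}\Theta_{i,m}z^m = \rho\mi\exp\Big(\rho\sum_{m \geq 1}H_{i,m}z^m\Big).
\]
In particular, $\Theta_{i,0} = \rho\mi$ and $\Theta_{i,m} = 0$ for $m < 0$. We use the following part of the loop presentation (\cite[Theorem 4.5]{LWZ2} and \cite[Theorem 4.7]{LPWZ}; see \cite{LW, LWZ1} for $N = 1, 2$). The essential relation is
\begin{equation} \label{eq: HA}
[H_{i,m}, A_{j,r}] = \tfrac{[ma_{ij}]}{m}A_{j,r+m} - \tfrac{[ma_{\tau(i),j}]}{m}\CCC^mA_{j,r-m}.
\end{equation}
The others serve only to evaluate the counit. Write $a = a_{i,\tau(i)}$ and $\Theta'_{i,m} = \Theta_{i,m} - q^{-a}\CCC\Theta_{i,m-2}$. If $a = 0$, then
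\begin{equation} \label{eq: AA0}
[A_{i,r}, A_{\tau(i),s}] = \KK_{\tau(i)}\CCC^s\Theta_{i,r-s} - \KK_i\CCC^r\Theta_{\tau(i),s-r}.
\end{equation}
If $a = 2$ or $a = -1$, then, with $\kappa = q^{-2}$ or $\kappa = -1$ respectively,
\begin{multline} \label{eq: AA}
[A_{i,r}, A_{\tau(i),s+1}]_{q^{-a}} - q^{-a}[A_{i,r+1}, A_{\tau(i),s}]_{q^{a}} \\
= \kappa\big(\KK_i\CCC^r\Theta'_{\tau(i),s-r+1} + \KK_{\tau(i)}\CCC^s\Theta'_{i,r-s+1}\big).
\end{multline}
If $a = -1$, so that $N = 2n$, the definition of $\Theta_{i,1}$ in \cite[(3.2), (4.7)]{LPWZ} reads
\begin{equation} \label{eq: Theta1}
\Theta_{i,1} = -[A_{\tau(i),-1}, A_{i,0}]_q\,\CCC\KK_{\tau(i)}\mi + o(i)q\,\Tbr_{n-1}\mi\cdots\Tbr_1\mi(B_0)\,\KK_i.
\end{equation}
Finally, the renormalized series and its logarithmic modes are defined by
\begin{equation} \label{eq: grave}
\thvar{i} = \frac{\rho(1 - q^{-a}\CCC z^2)}{1 - \CCC z^2}\,\boldsymbol\Theta_i(z) = \exp\Big(\rho\sum_{m \geq 1}\grave{H}_{i,m}z^m\Big).
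\end{equation}
As $\grave{H}_{i,m} - H_{i,m}$ is a polynomial in $\CCC$, relation \eqref{eq: HA} also holds for $\grave{H}_{i,m}$.

\section{Comparison of braid group actions}
\label{sec: braid}

In this section we find the lowest term of $A_{i,r}$. Let $\Uc \supset \Uu$ be the algebra of formal sums $\sum_{\mu \in Q}y_\mu$, with $y_\mu \in \Uu_\mu$, supported on finitely many translates of $Q_+$. The sums of the form $1 + \sum_{\mu > 0}y_\mu$ constitute a group $G$ under multiplication. Since $\Tsc_{\varpi_i}$ preserves degrees, it extends to an automorphism of $\Uc$ mapping $G$ onto itself.

\begin{lem} \label{lem: conj}
For every $i \in \indx_0$ and $r \in \Z$, there exists $Y \in G$ such that
\[
\Tbr_{\varpi_i}^{-r}(x) = Y\,\Tsc_{\varpi_i}^{-r}(x)\,Y\mi \qquad (x \in \Ui).
\]
\end{lem}

\begin{proof}
Suppose first that $r = 1$. Take any reduced expression $\varpi_i = \lambda r_{j_\ell}\cdots r_{j_1}$, and set
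\[
S_k = \Tsc_{r_{j_1}}\mi\cdots\Tsc_{r_{j_k}}\mi, \qquad Y_k = S_{k-1}(\Upsilon_{j_k}), \qquad \beta_k = r_{j_1}\cdots r_{j_{k-1}}(\alpha_{j_k}),
\]
with $S_0 = \operatorname{id}$. We claim that $Y_k \in G$. The expression being reduced, $\beta_k$ is a positive real root and $\varpi_i(\beta_k)$ is negative. Write $\beta_k = \mu + d\delta$, where $\mu$ is a root of $\g$. Then \eqref{eq: translation} forces $(\varpi_i, \mu) > 0$. Since $\varpi_i$ is dominant, we get $\mu > 0$, and hence also $\tau(\mu) > 0$. Now the weights of $Y_k - 1$ are non-zero elements of $\Z_{\geq 0}\beta_k + \Z_{\geq 0}\tau(\beta_k)$. They all have positive degree, and only finitely many have any given degree. This proves the claim.

Given $x \in \Ui$, put $x_k = \Tbr_{j_{k+1}}\mi\cdots\Tbr_{j_\ell}\mi\Tbr_\lambda\mi(x)$ for $0 \leq k \leq \ell$. By \eqref{eq: WZ}, we have $x_{k-1}\Upsilon_{j_k} = \Upsilon_{j_k}\Tsc_{r_{j_k}}\mi(x_k)$. Applying $S_{k-1}$, which permutes the weight spaces, yields the identity
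\[
S_{k-1}(x_{k-1}) = Y_k\,S_k(x_k)\,Y_k\mi
\]
in $\Uc$. As $S_0(x_0) = \Tbr_{\varpi_i}\mi(x)$ and $S_\ell(x_\ell) = \Tsc_{\varpi_i}\mi(x)$, we can take $Y = Y_1\cdots Y_\ell$.

Replacing $x$ by $\Tbr_{\varpi_i}(x)$ and applying $\Tsc_{\varpi_i}$, we see that $\Tsc_{\varpi_i}(Y)\mi \in G$ works for $r = -1$. Finally, if $Y'$ works for $r$ and $Y''$ works for $s$, then $Y'\,\Tsc_{\varpi_i}^{-r}(Y'') \in G$ works for $r+s$.
\end{proof}

\begin{pro} \label{pro: real}
For every $i \in \indx_0$ and $r \in \Z$,
\[
\pi_\bfc(A_{i,r}) \equiv x^-_{i,-r} \mod \Uq_{>-\alpha_i}.
\]
\end{pro}

\begin{proof}
The two summands of $B_i$ have degrees $-\alpha_i$ and $\alpha_{\tau(i)} > -\alpha_i$. The operator $\Tsc_{\varpi_i}$ preserves degrees, and conjugation by an element of $G$ alters a homogeneous element only by terms of greater degree. So Lemma \ref{lem: conj} gives
\[
A_{i,r} \equiv o(i)^r\,\Tsc_{\varpi_i}^{-r}(F_i) \mod \Uu_{>-\alpha_i}.
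\]

It remains to see that the rescalings have no effect on this term. Consider the auxiliary $\Z\indx$-grading of $\Uu$ which places $F_j$ in the component $0$, and $E_j, \Ka_j, \Kb_j$ in the component $\alpha_j$. By the formulae for Lusztig's operators, $T_w$ maps the component $\beta$ onto the component $w\beta$. Hence $F_i$ and $T_{\varpi_i}^{-r}(F_i)$ both lie in the component $0$, on which $\Psi_\bfc$ and $\Psi_{\boldsymbol\varsigma}$ are the identity. Therefore, in $\Uq$,
\[
\pi_\bfc\big(\Tsc_{\varpi_i}^{-r}(F_i)\big) = T_{\varpi_i}^{-r}(F_i) = T_{\omega_i}^{-r}(F_i) = o(i)^rx^-_{i,-r}. \qedhere
\]
\end{proof}

\section{Centralizer of the Drinfeld negative half}
\label{sec: centralizer}

This section relies only on \eqref{eq: Dr}--\eqref{eq: triangular}. Note that $\cN^-\cP$ is a subalgebra of $\Uq$ normalized by every $K_\nu$, and that the sum $\sum_{\nu \in Q}\cN^-\cP K_\nu$ is direct. The first lemma is a loop variant of the familiar use of skew derivations (cf.\ \cite[\S3.1]{Lus93}).

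\begin{lem} \label{lem: normal}
Let $u \in \cN^-$ be non-zero and homogeneous, and let $\nu \in Q$. If $uK_\nu$ commutes with $\cN^-$, then $u \in \C$ and $\nu = 0$.
\end{lem}

\begin{proof}
Let $\beta$ be the degree of $u$. Fix $j \in \indx_0$ and put $t = q^{(\nu,\alpha_j)}$. The hypothesis gives $ux^-_{j,-s} = tx^-_{j,-s}u$ for all $s \in \Z$. Take the commutator with $x^+_{j,s}$, and write $u_s = [x^+_{j,s}, u]$. Since $[x^+_{j,s}, x^-_{j,-s}] = \rho\mi(K_j - K_j\mi)$, we obtain
\[
\rho\,\big(tx^-_{j,-s}u_s - u_sx^-_{j,-s}\big) = \big(1 - tq^{(\beta,\alpha_j)}\big)uK_j - \big(1 - tq^{-(\beta,\alpha_j)}\big)uK_j\mi.
\]
The element $u$ is a polynomial in finitely many $x^-_{i,k}$. For $s \gg 0$, their commutators with $x^+_{j,s}$ lie in $\cP K_j$, because $\phi^-_{j,s+k} = 0$. The left-hand side then lies in $\cN^-\cP K_j$, so the coefficient of $uK_j\mi$ on the right vanishes. For $s \ll 0$, the left-hand side likewise lies in $\cN^-\cP K_j\mi$, so the coefficient of $uK_j$ vanishes. As $q$ is not a root of unity, $(\nu \pm \beta, \alpha_j) = 0$ for both signs and all $j \in \indx_0$. Hence $\nu = \beta = 0$, and the degree zero part of $\cN^-$ is $\C$.
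\end{proof}

\begin{pro} \label{pro: centralizer}
Let $y \in \Uq_\mu$, where $\mu \not> 0$. If $y$ commutes with $\cN^-$, then $y \in \C$.
\end{pro}

\begin{proof}
Assume that $y \neq 0$. By \eqref{eq: triangular}, $\Uq$ is a free left $\cN^-$-module with basis $\{K_\nu pb\}$, where $\nu \in Q$, $p$ is a monomial in the $h_{i,k}$, and $b$ runs over a homogeneous basis of $\cN^+$ containing $1$. Define the \emph{size} of $K_\nu pb$ to be the pair (height of the degree of $b$, number of factors in $p$), and order sizes lexicographically. Relations \eqref{eq: Dr} show that
\[
K_\nu pb\,x^-_{j,r} - q^{-(\nu,\alpha_j)}x^-_{j,r}K_\nu pb
\]
is an $\cN^-$-linear combination of basis elements of strictly smaller size.

Pick a non-zero term $uK_\nu pb$ of maximal size in the expansion of $y$. Its coefficient $u \in \cN^-$ is homogeneous of degree $\mu - \deg b$. Extracting the coefficient of $K_\nu pb$ from $[y, x^-_{j,r}] = 0$ gives $[uK_\nu, x^-_{j,r}] = 0$, for all $j$ and $r$. By Lemma \ref{lem: normal},
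\begin{equation} \label{eq: top}
u \in \C \quad\text{and}\quad \nu = 0.
\end{equation}
Thus $\mu = \deg b \geq 0$, which forces $\mu = 0$ and $b = 1$. By maximality, $b = 1$ in every term of $y$. All the coefficients then have degree zero, so $y = \sum_\nu K_\nu f_\nu$ with $f_\nu \in \cP$. Since $[K_\nu f_\nu, x^-_{j,r}] \in \cN^-\cP K_\nu$, each summand commutes with $\cN^-$. Applying \eqref{eq: top} to each non-zero summand in place of $y$, we conclude that $y \in \cP$.

Suppose that $y$, as a polynomial in the $h_{i,k}$, has total degree $d \geq 1$, and let $f$ be its top homogeneous part. The terms of $[y, x^-_{j,0}] \in \cN^-\cP$ with exactly $d-1$ factors $h_{i,k}$ add up to
\[
-\sum_{k \neq 0}x^-_{j,k}\sum_{i \in \indx_0}\frac{[ka_{ij}]}{k}\,\frac{\partial f}{\partial h_{i,k}}.
\]
The $x^-_{j,k}$ are linearly independent, so the inner sum vanishes for all $j$ and $k$. The matrix $([ka_{ij}])_{i,j \in \indx_0}$ has determinant $[k]^{N-1}[k(N+1)] \neq 0$. Hence every partial derivative of $f$ is zero, a contradiction.
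\end{proof}

\section{Factorization formula}
\label{sec: factor}

\subsection{The counit}

We first evaluate the character $\varepsilon_\bfc = \varepsilon \circ \pi_\bfc$ of $\Uu$ on the imaginary root vectors. This is the one place where the rational prefactor in \eqref{eq: grave} matters.

\begin{lem} \label{lem: counit}
We have $\varepsilon_\bfc(\thvar{i}) = 1$. Equivalently, $\varepsilon_\bfc(\grave{H}_{i,m}) = 0$ for all $m \geq 1$.
\end{lem}

\begin{proof}
Let $J \subset \Uu$ be the two-sided ideal generated by all the $E_j$ and $F_j$. It is graded by weight, killed by $\varepsilon_\bfc$, and preserved by every $\Tsc_w^{\pm1}$. Reducing \eqref{eq: WZ} modulo $J$ gives $\Tbr_j\mi(x) \equiv \Tsc_{r_j}\mi(x)$. So $x \in \Ui$ lies in $J$ if and only if $\Tbr_j\mi(x)$ does, and the relative braid group preserves $J \cap \Ui$. Since $B_j \in J$, it follows that $\varepsilon_\bfc$ kills every $A_{i,r}$, as well as the right-hand side of \eqref{eq: Theta1}. Note also that $\varepsilon_\bfc(\KK_i) = \varepsilon_\bfc(\KK_{\tau(i)}) \neq 0$.

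Let $a = a_{i,\tau(i)}$ and $m \geq 1$. If $a = 0$, then \eqref{eq: AA0} with $(r,s) = (m,0)$ gives $\varepsilon_\bfc(\Theta_{i,m}) = 0$, as required. Otherwise, \eqref{eq: AA} with $(r,s) = (m-1,0)$ gives
\[
\varepsilon_\bfc(\Theta'_{i,m}) = -C^{m-1}\varepsilon_\bfc(\Theta'_{\tau(i),2-m}).
\]
This is $0$ for $m \geq 3$, and $-C\rho\mi$ for $m = 2$. Moreover, $\varepsilon_\bfc(\Theta'_{i,1}) = 0$, by the same identity if $\tau(i) = i$, and by \eqref{eq: Theta1} if $a = -1$. Therefore
\[
\rho(1 - q^{-a}Cz^2)\,\varepsilon_\bfc(\boldsymbol\Theta_i(z)) = \rho\sum_{m \geq 0}\varepsilon_\bfc(\Theta'_{i,m})z^m = 1 - Cz^2. \qedhere
\]
\end{proof}

\subsection{The main theorem}

From now on, elements of $\Ui$ stand for their images in $\Uq$ under $\pi_\bfc$.

\begin{thm} \label{thm: main}
For every $i \in \indx_0$ and $m \geq 1$,
\begin{equation} \label{eq: log}
\grave{H}_{i,m} \equiv C^mh_{\tau(i),m} - h_{i,-m} \mod \Uq_+.
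\end{equation}
Consequently,
\[
\thvar{i} \equiv K_iK_{\tau(i)}\mi\bphi^-_i(z\mi)\bphi^+_{\tau(i)}(Cz) \mod \fext{\Uq_+}{z}.
\]
\end{thm}

\begin{proof}
Put $h = C^mh_{\tau(i),m} - h_{i,-m} \in \Uq_0$ and $D = \grave{H}_{i,m} - h$. By \eqref{eq: Dr},
\[
[h, x^-_{j,-r}] = \tfrac{[ma_{ij}]}{m}x^-_{j,-r-m} - \tfrac{[ma_{\tau(i),j}]}{m}C^mx^-_{j,-r+m}.
\]
Proposition \ref{pro: real} and \eqref{eq: HA} show that $[h, A_{j,r}]$ and $[\grave{H}_{i,m}, A_{j,r}]$ are both congruent to this element modulo $\Uq_{>-\alpha_j}$. Hence
\begin{equation} \label{eq: DA}
[D, A_{j,r}] \in \Uq_{>-\alpha_j} \qquad (j \in \indx_0,\ r \in \Z).
\end{equation}

Write $D = \sum_\mu D_\mu$ with $D_\mu \in \Uq_\mu$, and suppose that $D \notin \Uq_+$. Among the finitely many $\mu \not> 0$ with $D_\mu \neq 0$, choose a minimal one. Any $\nu < \mu$ also satisfies $\nu \not> 0$, so $D_\nu = 0$ for all $\nu < \mu$. By Proposition \ref{pro: real}, the component of $[D, A_{j,r}]$ of degree $\mu - \alpha_j$ is therefore $[D_\mu, x^-_{j,-r}]$. This component vanishes by \eqref{eq: DA}, because $\mu \not> 0$. Proposition \ref{pro: centralizer} now implies that $D_\mu$ is a non-zero scalar, and in particular $\mu = 0$. But then $D_0 = \varepsilon(D) = 0$ by Lemma \ref{lem: counit}, a contradiction. This proves \eqref{eq: log}.

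Finally, $\Uq_+$ is a two-sided ideal of the algebra $\Uq_0 \oplus \Uq_+$, so \eqref{eq: log} can be exponentiated:
\[
\thvar{i} \equiv \exp\Big({-\rho}\sum_{m \geq 1}h_{i,-m}z^m\Big)\exp\Big(\rho\sum_{m \geq 1}h_{\tau(i),m}(Cz)^m\Big) \mod \fext{\Uq_+}{z}.
\]
By \eqref{eq: phi}, the two factors are $K_i\bphi^-_i(z\mi)$ and $K_{\tau(i)}\mi\bphi^+_{\tau(i)}(Cz)$.
\end{proof}

\begin{rem}
Apart from the results quoted in \S\ref{sec: QSP}, type $\mathsf{A}$ was used only for the invertibility of $([ka_{ij}])$. This holds for every simply laced $\g$, since the eigenvalues of the adjacency matrix of a Dynkin diagram have the form $\zeta + \zeta\mi$, with $\zeta$ a root of unity. The same proof therefore applies to the split and quasi-split pairs of types $\mathsf{D}$ and $\mathsf{E}$, with the loop presentations of \cite{LW, LWZ2}.
\end{rem}

\end{document}
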